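\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cud}{\operatorname{cud}}
\newcommand{\sr}{\operatorname{sr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Nerves of convex covers: knots, duality, dimension, and evasiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simplicial complex is convex union representable if it records the intersections in a finite cover of a convex set by open convex subsets. Such complexes govern the local structure of convex neural codes, and they are always collapsible. We answer four questions of Jeffs and Novik about this class. First, we show that a knot with four edges obstructs convex covers in every ambient dimension. This yields shellable $k$-balls that are not convex union representable for all $k\geq 3$, and the bound on $k$ is sharp. Second, the class is not closed under Alexander duality. Third, although every $2$-dimensional complex is a nerve of convex sets in $\R^5$, asking for a convex union can force the ambient dimension to grow linearly with the number of vertices. Lastly, we give nine open convex sets that cover the plane and have an evasive nerve.
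\end{abstract}

\section{Introduction}

A place cell in the hippocampus is active on a roughly convex part of an animal's environment. A convex neural code lists the patterns of activity produced by several such regions~\cite{CIVY}. Suppose that some cells can be active together, but only in the company of further cells. Their common region is then a convex set that is covered by other convex sets~\cite{GI}. One is led to a purely geometric problem: Which simplicial complexes are nerves of finitely many open convex sets with convex union? These complexes are called \emph{convex union representable}~\cite{JN}. Without the condition on the union, this is the classical problem of representing complexes by convex sets, surveyed in~\cite{Tancer}.

A convex union representable complex is contractible, by the nerve lemma. Chen, Frick, and Shiu~\cite{CFS}, using a method of Wegner~\cite{Wegner}, showed that it is collapsible. Jeffs and Novik~\cite{JN} proved that it collapses onto the star of each of its faces and that its Alexander dual is collapsible. They also found collapsible complexes that are not convex union representable, and they posed a list of questions on where the boundary of the class lies~\cite[\S10]{JN}. We answer four of these questions, which to our knowledge have remained open.

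The first concerns balls. Jeffs and Novik obtained shellable, collapsible complexes that are not convex union representable from complexes with a single free face. A ball has many free faces, and they asked whether every shellable ball is convex union representable. We show that this fails in each dimension $k\geq3$ (Theorem~\ref{thm:ball}). Short knots are a familiar obstruction to shellability and to straight-line embeddings in $\R^3$~\cite{BL,HZ,Lickorish}. What is new here is that a knot can obstruct convex covers in $\R^d$ for all $d$ at once (Proposition~\ref{prop:knot}).

Next, the collapsibility of the Alexander dual suggests that the class might be closed under duality. We give a counterexample with six vertices (Theorem~\ref{thm:dual}). The same mechanism shows that convexity of the union can be expensive. Jeffs and Novik asked whether it can ever cost one extra dimension. We prove that the cost is unbounded, already for $2$-dimensional complexes (Theorem~\ref{thm:dimension}). Lastly, we show that ``collapsible'' cannot be improved to ``non-evasive'' in the theorem of Chen, Frick, and Shiu, even in the plane (Theorem~\ref{thm:evasive}).

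Section~\ref{sec:background} collects the definitions and earlier theorems that we use. The four answers are proved in Section~\ref{sec:results}, and Section~\ref{sec:discussion} describes what they leave open.

\section{Background}\label{sec:background}

We review nerves (Section~\ref{sec:nerves}), some combinatorial properties of complexes (Section~\ref{sec:complexes}), hyperplane slices (Section~\ref{sec:slices}), and knots and sign-rank (Section~\ref{sec:tools}).

\subsection{Nerves and convex unions}\label{sec:nerves}

All complexes are finite. We write faces without braces or commas, so that $245$ means $\{2,4,5\}$. The geometric realization of $\Delta$ is $|\Delta|$. For a set $W$ of vertices, $\Delta\setminus W$ is the subcomplex of faces disjoint from $W$.

\begin{defn}
The \emph{nerve} of a family $\{U_v\}_{v\in V}$ is the complex of all $\sigma\subset V$ for which $U_\sigma:=\bigcap_{v\in\sigma}U_v$ is nonempty. A complex $\Delta$ is \emph{$d$-representable} if it is the nerve of convex sets in $\R^d$. It is \emph{$d$-convex union representable} if these sets can be chosen open and with convex union. We then call the family a \emph{convex union representation} of $\Delta$. If such a $d$ exists, then $\Delta$ is \emph{convex union representable}, and the least such $d$ is its \emph{convex union dimension} $\cud(\Delta)$.
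\end{defn}

Both kinds of representability persist when $d$ is increased, as one sees by taking products with $\R$.

\begin{example}\label{ex:nine}
In the plane $\Pi=\{x\in\R^3\mid x_1+x_2+x_3=0\}$, consider the nine open convex sets
\begin{equation}\label{eq:nine}
\{x_i<-1\},\qquad \{-1<x_i<1\},\qquad \{x_i>1\},\qquad\text{for } i=1,2,3.
\end{equation}
A point outside all of them would have every coordinate equal to $\pm1$, and hence an odd coordinate sum. So the sets cover $\Pi$, and their nerve is $2$-convex union representable.
\end{example}

In constructions it is often easier to use closed sets.

\begin{prop}[{\cite[Proposition 4.2]{JN}}]\label{prop:closed}
The nerve of finitely many closed convex sets in $\R^d$ with convex union is $d$-convex union representable.
\end{prop}

Let $\{U_v\}$ be a finite family of open sets in $\R^d$, with union $Y$ and nerve $\Delta$. Put $\delta_v(x)=\min\{1,\operatorname{dist}(x,\R^d\setminus U_v)\}$. The \emph{canonical map} $Y\to|\Delta|$ sends $x$ to the point with barycentric coordinates $\delta_v(x)/\sum_w\delta_w(x)$. Its $v$-th coordinate is positive exactly on $U_v$.

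\begin{prop}[{Nerve lemma; see \cite[\S4.G]{Hatcher}}]\label{prop:nerve}
For a finite family of open convex sets, the canonical map is a homotopy equivalence.
\end{prop}

\subsection{Shellability, evasiveness, and duality}\label{sec:complexes}

A pure $k$-dimensional complex is \emph{shellable} if its facets can be ordered so that each facet after the first meets the union of its predecessors in a pure $(k-1)$-dimensional complex. Shellable complexes are constructible~\cite[\S11]{Bjorner}. Removing the last facet of a shelling of a sphere leaves a shellable ball. The \emph{suspension} $\Sigma\Delta$ is the join of $\Delta$ with two new, non-adjacent vertices. Suspensions and stellar subdivisions of shellable complexes are shellable~\cite{PB}.

\begin{defn}
A complex $\Delta$ is \emph{non-evasive} if it is a single vertex, or if it has a vertex $v$ such that the link of $v$ and the deletion $\Delta\setminus\{v\}$ are both non-evasive. Otherwise it is \emph{evasive}.
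\end{defn}

Non-evasive complexes are collapsible, and therefore contractible~\cite{KSS}.

\begin{defn}
The \emph{Alexander dual} of a complex $\Delta$ with vertex set $V$ is $\Delta^*:=\{\sigma\subset V\mid V\setminus\sigma\notin\Delta\}$. Its facets are the complements of the minimal non-faces of $\Delta$.
\end{defn}

\subsection{Slicing by a separating hyperplane}\label{sec:slices}

The next lemma is the basic step in the splitting theorem of Jeffs and Novik~\cite[Theorem 5.1]{JN}. The device of forcing a separating hyperplane through a list of convex sets is also used for neural codes in~\cite{GJMS,Jeffs}.

\begin{lem}\label{lem:slice}
Let $\{U_v\}$ be a convex union representation of $\Delta$ in $\R^d$, and let $a,b$ be non-adjacent vertices. Then some affine function $f$ is positive on $U_a$ and negative on $U_b$. For every such $f$, with $H=f^{-1}(0)$, the nerve $\Delta_H$ of $\{U_v\cap H\}$ has the following properties:
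\begin{itemize}
\item[(i)] $\Delta_H$ is $(d-1)$-convex union representable, and so is contractible;
\item[(ii)] $\Delta_H\subset\Delta\setminus\{a,b\}$;
\item[(iii)] if $\sigma\cup\{a\}$ and $\sigma\cup\{b\}$ are faces of $\Delta$, then $\sigma\in\Delta_H$.
\end{itemize}
\end{lem}

\begin{proof}
The function $f$ exists because $U_a$ and $U_b$ are disjoint, open, and convex. Every convex set that meets both of them meets $H$. Applied to $\bigcup_vU_v$, this gives (i), and applied to $U_\sigma$, it gives (iii). Part (ii) holds because $H$ misses $U_a$ and $U_b$.
\end{proof}

\begin{lem}[{cf.\ \cite[\S5]{JN}}]\label{lem:suspension}
A complex $\Delta$ is $d$-convex union representable if and only if $\Sigma\Delta$ is $(d+1)$-convex union representable. If $\Delta$ is $d$-representable, then $\Sigma\Delta$ is $(d+1)$-representable.
\end{lem}

\begin{proof}
Let $\{U_v\}$ be convex sets in $\R^d$ with nerve $\Delta$, and let $K$ be the convex hull of their union. The sets $U_v\times\R$, $K\times(1,\infty)$, and $K\times(-\infty,-1)$ have nerve $\Sigma\Delta$. They form a convex union representation whenever $\{U_v\}$ does. For the converse, apply Lemma~\ref{lem:slice} to the two new vertices of $\Sigma\Delta$. By (ii) and (iii), the nerve of the slice is $\Delta$.
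\end{proof}

\subsection{Knots and sign-rank}\label{sec:tools}

A cycle $C$ in the graph of a triangulated $3$-sphere $S$ is \emph{knotted} if $|C|$ is a nontrivial knot in $|S|$. In that case, $\pi_1(|S|\setminus|C|)$ is not abelian~\cite{Papa}. A shellable $3$-sphere has no knotted cycle of length three~\cite{HZ}, but length four does occur.

\begin{thm}[Hachimori and Ziegler~\cite{HZ}]\label{thm:HZ}
There is a shellable triangulated $3$-sphere that contains a knotted cycle with four edges.
\end{thm}

The \emph{sign-rank} $\sr(M)$ of a matrix $M$ with entries $\pm1$ is the least rank of a real matrix whose entries are nonzero and have the same signs as those of $M$.

\begin{thm}[Alon, Frankl, and R\"odl~\cite{AFR}]\label{thm:AFR}
There is a constant $c>0$ such that, for every $n$, some $n\times n$ matrix with entries $\pm1$ has sign-rank at least $cn$.
\end{thm}

\section{Results}\label{sec:results}

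We treat the four questions in turn. The answer for shellable balls (Theorem~\ref{thm:ball}) comes from cutting a cover into four quadrants and lifting a map on each. The answers for duality and dimension (Theorems~\ref{thm:dual} and~\ref{thm:dimension}) both come from a lemma that confines an intersection to one side of a hyperplane. The answer for evasiveness (Theorem~\ref{thm:evasive}) comes from Example~\ref{ex:nine}.

\subsection{Shellable balls need not be convex union representable}

\begin{question}[{\cite[\S10]{JN}}]
Is every shellable (or constructible) simplicial ball convex union representable?
\end{question}

Both versions have a negative answer.

\begin{thm}\label{thm:ball}
For every $k\geq3$, there is a shellable simplicial $k$-ball that is not $d$-convex union representable for any $d$.
\end{thm}

The obstruction is the following. A $4$-cycle is \emph{induced} if neither of its diagonals is an edge.

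\begin{prop}[Knot obstruction]\label{prop:knot}
Let $S$ be a triangulated $3$-sphere with a knotted induced $4$-cycle. Then no subcomplex of $S$ that contains all edges of $S$ is convex union representable.
\end{prop}

We prepare for its proof with a lemma on covering spaces. Given a covering map $p\colon\widetilde E\to E$, a \emph{lift} of a map $\varphi$ into $E$ is a continuous map $\psi$ with $p\circ\psi=\varphi$. A set $P$ is \emph{star-shaped} if some $o\in P$ satisfies $[x,o]\subset P$ for all $x\in P$.

\begin{lem}\label{lem:lift}
Let a convex set $L\subset\R^d$ be the union of two relatively open subsets $Y$ and $P$, where $P$ is star-shaped. Let $p\colon\widetilde E\to E$ be a covering map, and let $\varphi\colon Y\to E$ be continuous. Then every lift $\psi_0$ of $\varphi|_{Y\cap P}$ extends uniquely to a lift of $\varphi$.
\end{lem}

\begin{proof}
Let $P$ be star-shaped about $o$. For $x\in Y$ and $t\in[0,1]$, write $x_t=(1-t)x+to$. Call $t$ \emph{admissible} for $x$ if $[x,x_t]\subset Y$ and $x_t\in P$.

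Admissible values exist. If $x\in P$, take $t=0$. Otherwise, $\{t\mid x_t\in P\}=(t_0,1]$ for some $t_0\in[0,1)$, because $P$ is relatively open and star-shaped. The segment $[x,x_{t_0}]$ avoids $P$, so it lies in $Y$. As $Y$ is relatively open, every $t$ slightly larger than $t_0$ is admissible.

Given an admissible $t$, apply $\varphi$ to the segment from $x_t$ to $x$, and lift the resulting path starting at $\psi_0(x_t)$. Let $\psi(x)$ be the endpoint. Every lift that extends $\psi_0$ must take this value at $x$, which proves uniqueness.

If $t<t'$ are both admissible, then $[x_t,x_{t'}]\subset Y\cap P$, and $\psi_0$ already lifts $\varphi$ along this segment. Hence $\psi(x)$ does not depend on $t$. In particular, taking $t=0$ shows that $\psi$ extends $\psi_0$. Finally, a value admissible for $x$ is admissible throughout a neighborhood of $x$ in $Y$. By the homotopy lifting property, $\psi$ is continuous on that neighborhood.
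\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:knot}]
Let $C$ be the cycle, with vertices $W=\{1,2,3,4\}$ in cyclic order. Let $\mu\colon|S|\to[0,1]$ be the sum of the barycentric coordinates indexed by $W$. Since $C$ is induced, $\mu^{-1}(1)=|C|$. Put
\[
E=\{\mu<1\}=|S|\setminus|C|\qquad\text{and}\qquad T=\{0<\mu<1\}.
\]
Discarding the coordinates in $W$ and rescaling the others gives a homotopy equivalence $r\colon E\to|S\setminus W|$. Rescaling the two groups of coordinates separately gives a homeomorphism $T\cong\mu^{-1}(1/2)\times(0,1)$. The set $\mu^{-1}(1/2)$ bounds a regular neighborhood of $|C|$~\cite[Chapter 3]{RS}, so it is a torus. Thus $T$ is connected and $\pi_1(T)$ is abelian.

Let $p\colon\widetilde E\to E$ be the connected covering that corresponds to the image of $\pi_1(T)$ in $\pi_1(E)$. Then $\pi_1(\widetilde E)$ is abelian, and the inclusion $T\to E$ has a lift $s\colon T\to\widetilde E$.

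Assume now that a subcomplex $\Delta\subset S$ containing all edges of $S$ has a convex union representation $\{U_v\}$. Let $K$ be the union of these sets, and put
\[
P=\bigcup_{v\in W}U_v\qquad\text{and}\qquad Y=\bigcup_{v\notin W}U_v.
\]
The canonical map $K\to|\Delta|\subset|S|$ restricts to a map $\varphi\colon Y\to E$, and $\varphi(Y\cap P)\subset T$. So $\psi_0=s\circ\varphi$ is a lift of $\varphi$ on $Y\cap P$. We claim that it extends to a lift on all of $Y$.

Read indices modulo $4$. As $13$ and $24$ are not edges, there are affine functions $f_1,\dots,f_4$ with $f_{i+2}=-f_i$ and $f_i>0$ on $U_i$. They divide $K$ into four convex, relatively closed quadrants
\[
L_i=\{x\in K\mid f_i(x)\geq0,\ f_{i+1}(x)\geq0\}.
\]
The quadrant $L_i$ misses $U_{i+2}$ and $U_{i+3}$, and it contains the nonempty set $U_i\cap U_{i+1}$. Hence $P\cap L_i$ is a union of two intersecting convex sets, and so is star-shaped. By Lemma~\ref{lem:lift}, there is a lift $\psi_i$ of $\varphi$ on $Y\cap L_i$ that agrees with $\psi_0$ on $Y\cap P\cap L_i$.

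We check that these four lifts are compatible. Consecutive quadrants meet in the convex set
\[
L_{i-1}\cap L_i=\{x\in K\mid f_{i+1}(x)=0,\ f_i(x)\geq0\}.
\]
Its intersection with $P$ is $U_i\cap f_{i+1}^{-1}(0)$. This set is convex, and it is nonempty because $U_i$ meets both $U_{i-1}$ and $U_{i+1}$. The uniqueness in Lemma~\ref{lem:lift} therefore gives $\psi_{i-1}=\psi_i$ on $Y\cap L_{i-1}\cap L_i$. Opposite quadrants meet only where $f_1=f_2=0$. Such points lie in all four quadrants, so opposite lifts agree as well. The sets $Y\cap L_i$ are closed in $Y$, and hence the $\psi_i$ combine to a lift of $\varphi$. This proves the claim.

It follows that $\varphi_*\colon\pi_1(Y)\to\pi_1(E)$ factors through $\pi_1(\widetilde E)$, and so its image is abelian. On the other hand, $r\circ\varphi$ is the canonical map $Y\to|\Delta\setminus W|$ of the family $\{U_v\}_{v\notin W}$, followed by the inclusion into $|S\setminus W|$. The first map is a homotopy equivalence by Proposition~\ref{prop:nerve}. The second is surjective on fundamental groups, because $\Delta\setminus W$ contains the graph of the connected complex $S\setminus W$. Thus $\varphi_*$ is surjective, and $\pi_1(E)$ is abelian. This is impossible, since $C$ is knotted.
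\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Start with the sphere and the $4$-cycle of Theorem~\ref{thm:HZ}. Stellarly subdivide each diagonal of the cycle that is an edge. The result is a shellable $3$-sphere $S$ in which the cycle is knotted and induced. Remove the last facet of a shelling of $S$, keeping its proper faces. This leaves a shellable $3$-ball $B$ that contains all edges of $S$. By Proposition~\ref{prop:knot}, $B$ is not convex union representable. Its $(k-3)$-fold suspension is a shellable $k$-ball, which is not convex union representable by Lemma~\ref{lem:suspension}.
\end{proof}

\begin{remark}
The bound $k\geq3$ is sharp. A path is the nerve of a chain of intervals. Given a triangulated disk, cone off its boundary with a new vertex $v$. By Steinitz's theorem, the resulting sphere is the nerve of the facets of a simple $3$-polytope. The Schlegel diagram based at the facet for $v$ covers a convex polygon by convex polygons, and their nerve is the disk. Now apply Proposition~\ref{prop:closed}.
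\end{remark}

\subsection{Alexander duality does not preserve convex union representability}

\begin{question}[{\cite[Question 10.3]{JN}}]
If $\Delta$ is convex union representable, must $\Delta^*$ be as well?
\end{question}

Six sets in the plane are enough for a counterexample.

\begin{thm}\label{thm:dual}
Let $\Delta$ be the complex with facets
\[
1234,\quad146,\quad156,\quad245,\quad246,\quad256,\quad345,\quad356.
\]
Then $\Delta$ is $2$-convex union representable, but $\Delta^*$ is not $d$-convex union representable for any $d$.
\end{thm}

Lemma~\ref{lem:slice} tells us that a separating hyperplane must meet certain intersections. The following lemma tells us that it must avoid others.

\begin{lem}\label{lem:side}
In the setting of Lemma~\ref{lem:slice}, let $x,y,z$ be three further vertices of $\Delta$. Assume that
\begin{itemize}
\item[(i)] the triangles of $\Delta$ that contain $xz$ are exactly $axz$ and $bxz$, and
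\item[(ii)] $ayz$ and $byz$ are faces of $\Delta$.
\end{itemize}
Then $U_{xy}$ misses $H$. In particular, $f>0$ on $U_{xy}$ if $axy\in\Delta$, and $f<0$ on $U_{xy}$ if $bxy\in\Delta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:slice}, $\Delta_H$ contains the edges $xz$ and $yz$ but neither $a$ nor $b$. So no triangle of $\Delta_H$ contains $xz$. If $U_{xy}$ met $H$, then $xy+yz+xz$ would be a $1$-cycle of $\Delta_H$ modulo $2$. It would not be a boundary, as it uses the edge $xz$. But $\Delta_H$ is contractible. Hence $f$ has no zero on the convex set $U_{xy}$, and so it has constant sign there. A point of $U_{axy}$ or $U_{bxy}$ determines that sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $K=\{(s,t)\in\R^2\mid |s|\leq t\}$, and consider the following closed convex subsets of $K$:
\begin{align*}
V_1&=\{s=-t\}, & V_2&=\{3|s|\leq t\}, & V_3&=\{s=t\},\\
V_4&=\{t\leq3\}, & V_5&=\{2t+s\geq7\}, & V_6&=\{2t-s\geq7\}.
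\end{align*}
A point of $K$ outside $V_2\cup V_5\cup V_6$ satisfies $7t/3<2t+|s|<7$, and so lies in $V_4$. Thus the six sets cover $K$.

We compute their nerve. Any two of $V_1,V_2,V_3$ meet only at the origin, which lies in $V_4$ but not in $V_5$ or $V_6$. This gives the facet $1234$. On $V_5\cap V_6$ we have $t\geq7/2$, so $456$ is not a face. Along the ray $V_1$, the sets $V_4,V_5,V_6$ are given by $t\leq3$, $t\geq7$, and $t\geq7/3$, respectively. So $146$ and $156$ are faces, while $145$ is not. By symmetry, $345$ and $356$ are faces, while $346$ is not. The points $(1,3)$, $(-1,3)$, and $(0,4)$ give the faces $245$, $246$, and $256$. Hence the nerve is $\Delta$, which is therefore $2$-convex union representable by Proposition~\ref{prop:closed}.

The minimal non-faces of $\Delta$ are $236$, $136$, $126$, $235$, $135$, $125$, $346$, $145$, and $456$. Taking complements, we find that the facets of $\Delta^*$ are
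\[
145,\quad245,\quad345,\quad146,\quad246,\quad346,\quad125,\quad236,\quad123.
\]
Suppose that $\{U_v\}$ is a convex union representation of $\Delta^*$. The vertices $a=5$ and $b=6$ are non-adjacent, so we may choose $f$ as in Lemma~\ref{lem:slice}. Lemma~\ref{lem:side} applies with $x=2$ and $z=4$, for both $y=1$ and $y=3$. The face $125$ gives $f>0$ on $U_{12}$, and the face $236$ gives $f<0$ on $U_{23}$. So $U_{123}$ is empty, although $123$ is a face of $\Delta^*$. This contradiction finishes the proof.
\end{proof}

\subsection{Arbitrarily large convex union dimension for $2$-dimensional complexes}

\begin{question}[{\cite[Question 10.7]{JN}}]\label{q:dimension}
Can a complex be $d$-representable and $(d+1)$-convex union representable without being $d$-convex union representable?
\end{question}

By a theorem of Wegner and Perel'man, every $k$-dimensional complex is $(2k+1)$-representable (see~\cite{Tancer}). We show that convex union dimension obeys no bound in terms of $k$, once $k\geq 2$.

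\begin{thm}[Unbounded gap]\label{thm:dimension}
There is a constant $c>0$ with the following property. For every $n\geq2$, some $2$-dimensional complex $\Delta$ with $4n+2$ vertices is $5$-representable and convex union representable, and satisfies $\cud(\Delta)\geq cn-1$. Moreover, Question~\ref{q:dimension} has a positive answer for every sufficiently large $d$.
\end{thm}

The idea is to store a sign matrix in a complex, using one instance of Lemma~\ref{lem:side} for each entry.

\begin{defn}\label{def:DeltaM}
Let $M$ be an $m\times n$ matrix with entries $\pm1$, where $m\geq2$ and each row contains both signs. The complex $\Delta_M$ has the $3m+n+1$ vertices $x$, $y_j$, $z_i$, $a_i^{+}$, and $a_i^{-}$, where $1\leq i\leq m$ and $1\leq j\leq n$. Its facets are the following triangles:
\begin{itemize}
\item[(i)] $xz_ia_i^{+}$ and $xz_ia_i^{-}$, for all $i$;
\item[(ii)] $y_jz_ia_i^{+}$ and $y_jz_ia_i^{-}$, for all $i$ and $j$;
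\item[(iii)] $xy_ja_i^{\varepsilon}$, where $\varepsilon$ is the sign of $M_{ij}$, for all $i$ and $j$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:signrank}
The complex $\Delta_M$ is convex union representable, and $\cud(\Delta_M)\geq\sr(M)-1$.
\end{lem}

\begin{proof}
We first build a representation. Let $K$ be the simplex of nonnegative $m\times n$ matrices $\lambda$ whose entries sum to $1$. Let $\rho_i(\lambda)$ be the $i$-th row sum, let $\gamma_j(\lambda)$ be the $j$-th column sum, and define the linear functions
\[
h_i(\lambda)=\sum_{j=1}^nM_{ij}\bigl(3\gamma_j(\lambda)-4\lambda_{ij}\bigr).
\]
The caps $C_i=\{\lambda\in K\mid\rho_i\geq2/3\}$ are pairwise disjoint. To the vertices $x$, $y_j$, $z_i$, and $a_i^\pm$ we assign the polytopes
\begin{align*}
X&=\{\lambda\in K\mid\rho_i\leq2/3\text{ for all }i\}, & Y_j&=\{\lambda\in K\mid\gamma_j=1\},\\
Z_i&=\{\lambda\in C_i\mid|h_i|\leq1/4\}, & A_i^{\pm}&=\{\lambda\in C_i\mid\pm h_i\geq1/4\}.
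\end{align*}
They cover $K$, since $C_i=A_i^-\cup Z_i\cup A_i^+$.

We verify that the nerve is $\Delta_M$. The $Y_j$ are pairwise disjoint, as are the caps, and $A_i^+\cap A_i^-=\emptyset$. So a face of the nerve involves at most one index $j$, at most one index $i$, and at most one of $a_i^+$ and $a_i^-$. Note also that $X\cap C_i=\{\lambda\in K\mid\rho_i=2/3\}$.

Fix $i$ and $j$, and let $\varepsilon$ be the sign of $M_{ij}$. On $Y_j\cap C_i$ we have $M_{ij}h_i=3-4\rho_i$, and $\rho_i$ takes every value in $[2/3,1]$ because $m\geq2$. A point of $Y_j\cap C_i$ therefore lies in the remaining sets under exactly the following conditions:
\[
X:\ \rho_i=\tfrac23,\qquad
A_i^{\varepsilon}:\ \rho_i\leq\tfrac{11}{16},\qquad
Z_i:\ \tfrac{11}{16}\leq\rho_i\leq\tfrac{13}{16},\qquad
A_i^{-\varepsilon}:\ \rho_i\geq\tfrac{13}{16}.
\]
As $2/3<11/16$, the facets of the nerve that contain $y_j$ are precisely those listed in (ii) and (iii).

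A face containing no $y_j$ is a subset of a triangle in (i), and these triangles do occur. Indeed, $h_i=M_{ij}/3$ on the nonempty set $X\cap C_i\cap Y_j$, and row $i$ contains both signs. So $h_i$ takes the values $1/3$ and $-1/3$, and hence also $1/4$ and $-1/4$, on the convex set $X\cap C_i$. Thus the nerve is $\Delta_M$, and Proposition~\ref{prop:closed} shows that $\Delta_M$ is convex union representable.

For the lower bound, let $\{U_v\}$ be any convex union representation of $\Delta_M$ in $\R^d$. For each $j$, pick a point $p_j\in U_{xy_j}$. For each $i$, pick an affine function $f_i$ that is positive on $U_{a_i^+}$ and negative on $U_{a_i^-}$. Lemma~\ref{lem:side} applies to $(a,b,x,y,z)=(a_i^+,a_i^-,x,y_j,z_i)$. Together with the triangle in (iii), it gives
\[
M_{ij}\,f_i(p_j)>0\qquad\text{for all $i$ and $j$.}
\]
The matrix $(f_i(p_j))$ has rank at most $d+1$, because the affine functions on $\R^d$ form a space of dimension $d+1$. Hence $\sr(M)\leq d+1$.
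\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Take an $n\times n$ matrix from Theorem~\ref{thm:AFR}, and append the negative of its first column. Each row of the resulting matrix $M$ contains both signs, and $\sr(M)\geq cn$. The complex $\Delta_M$ has $4n+2$ vertices. It is $2$-dimensional, and so is $5$-representable. The first assertion now follows from Lemma~\ref{lem:signrank}.

For the second, fix one such complex $\Delta$ with $D:=\cud(\Delta)\geq6$. Then $\Delta$ is $(D-1)$-representable. Given $d\geq D-1$, suspend $\Delta$ exactly $d-D+1$ times. By Lemma~\ref{lem:suspension}, the result is $d$-representable and has convex union dimension $d+1$.
\end{proof}

\begin{remark}
Explicit examples with an unbounded gap do not need Theorem~\ref{thm:AFR}. Let the rows of $M$ be all non-constant sign vectors of length $n$. Then every partition of $p_1,\dots,p_n$ into two nonempty parts is strictly separated by a hyperplane. Radon's theorem gives $\cud(\Delta_M)\geq n-1$.
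\end{remark}

\subsection{A convex union representable complex that is evasive}

A non-evasive complex is collapsible, and so is its Alexander dual. Convex union representable complexes share both properties, which prompts the last question.

\begin{question}[{\cite[\S10]{JN}}]
Is every convex union representable complex non-evasive?
\end{question}

Complexes that are collapsible but evasive are well known; see~\cite{BL} for examples and references. It turns out that one arises from half-planes and strips.

\begin{thm}\label{thm:evasive}
The nerve of the nine sets in~\eqref{eq:nine} is $2$-convex union representable and evasive. In fact, the deletion of any vertex is non-contractible.
\end{thm}

\begin{proof}
We saw in Example~\ref{ex:nine} that the sets cover the plane $\Pi$. The number of sets that contain a point $x\in\Pi$ equals the number of coordinates of $x$ different from $\pm1$. So the points that lie in exactly one set are those obtained by permuting the coordinates of
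\[
(-2,1,1),\qquad(0,1,-1),\qquad\text{and}\qquad(2,-1,-1).
\]
Each of the six half-planes contains one of these twelve points, and each of the three strips contains two. Hence the union of any eight of the sets is $\Pi$ with one or two points removed. By Proposition~\ref{prop:nerve}, no vertex deletion of the nerve is contractible. In particular, no vertex deletion is non-evasive, and so the nerve is evasive.
\end{proof}

\section{Discussion}\label{sec:discussion}

Convex union representability implies strong forms of collapsibility, but our results separate it from the neighboring combinatorial notions. It does not follow from shellability, even for balls (Theorem~\ref{thm:ball}), and it does not imply non-evasiveness (Theorem~\ref{thm:evasive}). Non-evasiveness does not imply it either~\cite{JN}, so these two properties are incomparable. Unlike non-evasiveness, it is not self-dual (Theorem~\ref{thm:dual}). It also retains geometric information that ordinary representability does not, since the convex union dimension of $\Delta_M$ bounds the sign-rank of $M$ (Lemma~\ref{lem:signrank}).

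Three further questions are not decided by our arguments. First, is every vertex decomposable ball convex union representable? Knots in such balls have at least six edges~\cite{HZ}, which puts them beyond the reach of Proposition~\ref{prop:knot}. Second, what is the least $d$ for which Question~\ref{q:dimension} has a positive answer? We do not know whether $d=2$ is possible. Third, how large can the convex union dimension of a complex with $n$ vertices be? Theorem~\ref{thm:dimension} gives a linear lower bound, and we do not know whether the true growth is faster.

These questions bear on neural codes as well. If a nonempty face is missing from an open convex code, then its link in the simplicial complex of the code is convex union representable~\cite{JN}. Proposition~\ref{prop:knot} and Lemma~\ref{lem:side} can therefore be applied to such links. Any further obstruction would likewise give a way to recognize, from a single link, that a code cannot come from convex place fields.

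\end{document}
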